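\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\epi}{\mathbf{e}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
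\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[Orbifold Jacobian algebras]{Orbifold Jacobian algebras for polynomials with isolated critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basalaev, Takahashi and Werner gave axioms for the orbifold Jacobian algebra of a polynomial with a finite group of diagonal symmetries. They proved existence and uniqueness for invertible polynomials and conjectured both in general. We show that existence always holds and that uniqueness fails, already for the Hesse cubic. We also prove that their theorem extends to all polynomials with isolated critical points once the algebras are required to respect coordinate changes, Thom--Sebastiani sums and pencils, and a choice of signs is fixed for $x_1x_2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

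Consider a polynomial $f\in\CC[x_1,\dots,x_N]$ with finitely many critical points, and a finite group $G$ of diagonal matrices preserving it. The restrictions $f^g$ of $f$ to the fixed subspaces of the elements $g\in G$ have finite-dimensional Jacobian algebras. This paper is about the products on $\bigoplus_{g\in G}\Jac(f^g)$ that extend the product of $\Jac(f)$.

The question comes from mirror symmetry, where the $G$-invariant part of this space is the state space of the B-model of $(f,G)$. Kaufmann \cite{Ka} described such products in terms of a cocycle which has to be chosen, and Krawitz \cite{Kr} wrote down a particular product in the weighted homogeneous setting. Basalaev, Takahashi and Werner \cite{BTW} proposed to characterize the product by six axioms, and called a solution a \emph{$G$-twisted Jacobian algebra}. Their main theorem states that for invertible $f$ there is exactly one solution up to isomorphism. They conjectured that for every pair $(f,G)$ a solution exists and that its $G$-invariant part is unique (Conjecture~\ref{conj} below).

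The closest later work is that of Shklyarov \cite{Sh}. For every pair $(f,G)$ he computed the cup product of Hochschild cohomology, which is an associative and twisted commutative product on the same space. His description depends on the coordinates, and it leaves open the two axioms that concern the residue pairing and the full automorphism group of $(f,G)$. For invertible polynomials the cup product was identified with the axiomatic one by Basalaev--Takahashi \cite{BT1} and computed by He--Li--Li \cite{HLL}. Lee \cite{Le} interpreted Shklyarov's algebra through matrix factorizations, and some non-invertible cases are worked out in \cite{BT2,Ra}. These papers study one particular product. They do not decide what the axioms allow beyond the invertible case.

Our main result (Theorem~\ref{main}) is an existence and uniqueness theorem for all pairs $(f,G)$. The polynomial need not be weighted homogeneous and may have several critical points. We ask that the algebras attached to different pairs be compatible with changes of coordinates, that a Thom--Sebastiani sum give the tensor product, and that the structure constants vary regularly in pencils. Then there is exactly one way to attach a twisted Jacobian algebra to every pair, once the signs in the algebra of $x_1x_2$ are fixed. In particular, the existence part of the conjecture is true as stated.

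Some addition to the axioms is necessary, because the uniqueness part of the conjecture is false. For a single pair $(f,G)$, where $f$ is a Hesse cubic and $G$ has order three, the Jacobian algebra of \emph{every} smooth plane cubic occurs as the invariant part of a solution (Theorem~\ref{hesse}). This $f$ has just one monomial more than an invertible polynomial. The solution selected by Theorem~\ref{main} is the one predicted by the crepant resolution of $\CC^3/G$. For $N\le2$ we determine exactly the pairs for which the original axioms suffice (Theorem~\ref{plane}). It follows that the conjecture holds for all weighted homogeneous polynomials in $N$ variables if and only if $N\le2$.

Let us describe the proof of the main result. A product is encoded by classes $e_{g,h}$ on the common fixed subspaces of pairs $g,h$. Regularity in pencils and rescaling of the variables force the value of $e_{g,h}$ at a critical point to be a universal polynomial in the Taylor coefficients of $f$. Cubic coefficients cannot occur in this polynomial for reasons of parity. Higher coefficients cannot occur either: after adding a term $yz$ in two new variables, a change of coordinates breaks a long monomial into two pieces, one of them cubic. Only the Hessian survives, and a suitable minor of it gives the required product.

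Two general ideas are borrowed. Writing a product as a restriction, followed by multiplication by a class and a push-forward, and testing associativity by excess intersection, comes from orbifold cohomology \cite{CR,FG}. Identifying a natural local invariant by invariant theory on jets is familiar from the proof of the index theorem in \cite{ABP}. We make no use of Hochschild cohomology. We treat diagonal groups only, as the conjecture does, and for $N\ge3$ we do not classify the pairs for which the original axioms suffice.

\section{Preliminaries}

We write $\CC[\bx]=\CC[x_1,\dots,x_N]$, $d\bx=dx_1\wedge\dots\wedge dx_N$ and $\epi[a]=\exp(2\pi\sqrt{-1}\,a)$. The Hessian matrix of $f$ is $\Hess(f)$. The principal submatrix of a matrix $B$ on a set $I$ of indices is $B_I$. An empty determinant is $1$.

\begin{definition}
A polynomial $f$ is \emph{admissible} if the algebra $\Jac(f)=\CC[\bx]/(\partial_1f,\dots,\partial_Nf)$ has finite dimension. Let $G_f$ be the group of invertible diagonal matrices $g$ with $f\circ g=f$. A \emph{pair} $(f,G)$ consists of an admissible polynomial $f$ and a finite subgroup $G\subseteq G_f$.
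\end{definition}

A polynomial of degree at least two is admissible as soon as its homogeneous part of top degree has an isolated critical point.

For $g=\diag(g_1,\dots,g_N)$ of finite order write $g_i=\epi[a_i(g)]$ with $0\le a_i(g)<1$. Put $\age(g)=\sum_ia_i(g)$ and $d_g=\#\{i\mid g_i\ne1\}$. For a set $K$ of such matrices, let $I(K)$ be the set of $i$ with $g_i=1$ for all $g\in K$. The $x_i$ with $i\in I(K)$ are coordinates on the common fixed subspace $\Fix(K)$, and we put $f^K=f|_{\Fix(K)}$. We omit braces, as in $I(g)$, $\Fix(g,h)$ and $f^{g,h}$.

Suppose that $K\subseteq G_f$. Differentiating $f\circ g=f$, we find that at every point of $\Fix(K)$
\begin{equation}\label{inv}
\partial_if=0\quad(i\notin I(K)),\qquad g^{T}\Hess(f)\,g=\Hess(f)\quad(g\in K).
\end{equation}
Hence $\Jac(f^K)=\Jac(f)/(x_i\mid i\notin I(K))$. So $f^K$ is admissible if $f$ is, and its critical points are critical points of $f$. If $\Fix(K)=\{0\}$, then $\Jac(f^K)=\CC$.

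For polynomials $p_1,\dots,p_N$ with finitely many common zeros, let $\Res[\phi\,d\bx/p_1,\dots,p_N]$ be the sum of the Grothendieck residues at these zeros. Put $\Res_f(\phi)=\Res[\phi\,d\bx/\partial_1f,\dots,\partial_Nf]$. In zero variables this is the identity of $\CC$.

\begin{proposition}[cf.\ {\cite[Chapter 5]{GH}}]\label{res}
Let $f$ be admissible.
\begin{enumerate}
\item The form $\Res_f(\phi\psi)$ on $\Jac(f)$ is non-degenerate.
\item If $p_i=\sum_jM_{ij}q_j$, and both systems have finitely many zeros, then
\[
\Res[\phi\det(M)\,d\bx/p_1,\dots,p_N]=\Res[\phi\,d\bx/q_1,\dots,q_N].
\]
\item If $\varphi$ is a polynomial automorphism of $\CC^N$ with Jacobian determinant $\delta\in\CC^*$, then $\Res_{f\circ\varphi}(\phi\circ\varphi)=\delta^{-2}\Res_f(\phi)$.
\end{enumerate}
\end{proposition}

Let $(f,G)$ be a pair and $K\subseteq G$. Let $\pi_\tau$ multiply the coordinates $x_i$, $i\notin I(K)$, by $\tau$ and fix the others. Define
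\begin{equation}\label{defH}
H_K(f)=\det\Big(\int_0^1(\partial_i\partial_jf)(\pi_\tau\bx)\,d\tau\Big)_{i,j\notin I(K)}\in\CC[\bx].
\end{equation}

\begin{lemma}\label{gysin}
We have $\Res_f(\phi H_K(f))=\Res_{f^K}(\phi|_{\Fix(K)})$ for all $\phi$, and this property characterizes the class of $H_K(f)$ in $\Jac(f)$. Multiplication by $H_K(f)$ maps $\Jac(f^K)$ isomorphically onto the annihilator of $(x_i\mid i\notin I(K))$ in $\Jac(f)$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix in \eqref{defH}. By \eqref{inv}, $\partial_if=\sum_{j\notin I(K)}M_{ij}x_j$ for $i\notin I(K)$. So Cramer's rule gives $x_iH_K(f)=0$ in $\Jac(f)$ for these $i$. Proposition~\ref{res}(2) lets us replace $\partial_if$ by $x_i$ in the denominator, for all $i\notin I(K)$, at the cost of the factor $\det M$. This proves the formula. By non-degeneracy it determines the class and shows that multiplication by it is injective on $\Jac(f^K)$. The annihilator of an ideal is its orthogonal complement, which here has dimension $\dim\Jac(f^K)$.
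\end{proof}

\section{Orbifold Jacobian algebras}

\subsection{Setup}
Let $(f,G)$ be a pair. Let $\Omega_{f^g}$ be the space of polynomial forms of top degree on $\Fix(g)$ modulo multiples of $df^g$, and put $\Omega'_{f,G}=\bigoplus_{g\in G}\Omega_{f^g}$. The summand of $g$ has parity $d_g$. It is generated over $\Jac(f^g)$ by $\omega_g=\pm\bigwedge_{i\in I(g)}dx_i$, where the sign is fixed by
\begin{equation}\label{omega}
\Big(\bigwedge_{i\notin I(g)}dx_i\Big)\wedge\omega_g=d\bx
\end{equation}
and the indices increase. Put $\zeta=[d\bx]$. The \emph{orbifold residue pairing} $J_{f,G}$ of \cite{BTW} pairs the summand of $g$ only with that of $g^{-1}$, by
\begin{equation}\label{J}
J_{f,G}([\phi\omega_g],[\psi\omega_{g^{-1}}])=(-1)^{d_g}\,\epi[-\tfrac12\age(g)]\,|G|\,\Res_{f^g}(\phi\psi).
\end{equation}

An \emph{isomorphism} $\varphi:(f',G')\to(f,G)$ of pairs is a polynomial automorphism of $\CC^N$ such that $G'=\varphi^{-1}G\varphi$ and $f'-f\circ\varphi$ is constant. It maps $\Fix(g')$ onto $\Fix(g)$, where $g'=\varphi^{-1}g\varphi$. So it gives a pull-back $\varphi^*:\Omega'_{f,G}\to\Omega'_{f',G'}$. The group $\Aut(f,G)$ consists of the polynomial automorphisms $\varphi$ that normalize $G$ and satisfy $f\circ\varphi=f$. It contains $G_f$.

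\subsection{Axioms}

\begin{definition}[{\cite[Section 3.2]{BTW}}]\label{axioms}
A \emph{$G$-twisted Jacobian algebra} of $f$ is an associative $\ZZ/2\ZZ$-graded algebra $\Jac'(f,G)=\bigoplus_{g\in G}\Jac'(f,g)$, with product $\circ$ and with a module structure $\vdash$ on $\Omega'_{f,G}$, subject to the following conditions. In them $X\in\Jac'(f,g)$, $Y\in\Jac'(f,h)$, $\omega\in\Omega_{f^h}$ and $\omega'\in\Omega'_{f,G}$.
\begin{enumerate}
\item[(i)] The space $\Jac'(f,g)$ is isomorphic to $\Omega_{f^g}$ and has parity $d_g$, and $\Jac'(f,\id)=\Jac(f)$.
\item[(ii)] The product extends that of $\Jac(f)$, and $X\circ Y\in\Jac'(f,gh)$.
\item[(iii)] The action $\vdash$ extends the natural action of $\Jac(f)$, we have $X\vdash\omega\in\Omega_{f^{gh}}$, and acting on $\zeta$ gives a bijection $\Jac'(f,G)\to\Omega'_{f,G}$.
\item[(iv)] Let $\varphi\in\Aut(f,G)$ act by $\varphi^*(X)\vdash\varphi^*\zeta=\varphi^*(X\vdash\zeta)$. Then
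\begin{enumerate}
\item[(a)] $\varphi^*(X\circ Y)=\varphi^*(X)\circ\varphi^*(Y)$;
\item[(b)] $X\circ Y=(-1)^{d_gd_h}g^*(Y)\circ X$.
\end{enumerate}
\item[(v)] $J_{f,G}(X\vdash\omega,\omega')=(-1)^{d_gd_h}J_{f,G}(\omega,(h^{-1})^*(X)\vdash\omega')$.
\item[(vi)] For each finite group $G'$ with $G\subseteq G'\subseteq G_f$, the inclusion $\Omega'_{f,G}\subseteq\Omega'_{f,G'}$ induces, through (iii), a homomorphism of algebras $\Jac'(f,G)\to\Jac'(f,G')$.
\end{enumerate}
\end{definition}

Thus (vi) requires compatible algebras for all the larger groups $G'$. Our counterexamples will come with such algebras.

\subsection{Comments on the axioms}
We translate the axioms into equations. Put $\A(f,G)=\bigoplus_{g\in G}\Jac(f^g)v_g$, where the $v_g$ are symbols. Identify this space with $\Omega'_{f,G}$ by
\begin{equation}\label{ident}
[\phi]v_g\longmapsto\epi[\tfrac18d_g(d_g+1)]\,[\phi\omega_g].
\end{equation}
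Apart from the sign in \eqref{omega}, this is the normalization of \cite{BTW}. By (iii), each twisted Jacobian algebra is identified with $\A(f,G)$ as a left $\Jac(f)$-module. Then $v_\id$ is the unit and $\vdash$ becomes the product. We therefore regard a twisted Jacobian algebra as a product on the fixed space $\A(f,G)$.

For an isomorphism $\varphi$ of pairs we have $\varphi^*\omega_g=\delta_g\omega_{g'}$ with $\delta_g\in\CC^*$. The rule in (iv) then defines a map $\varphi^*:\A(f,G)\to\A(f',G')$ which does not depend on the product:
\begin{equation}\label{pull}
\varphi^*([\phi]v_g)=(\delta_g/\delta_\id)\,[\phi\circ\varphi]\,v_{g'}.
\end{equation}

For $g,h\in G$, the indices outside $I(g,h)$ fall into four sets:
\begin{align*}
P_{g,h}&=\{i\mid g_i\ne1,\ h_i=1\},& R_{g,h}&=\{i\mid g_i\ne1,\ g_ih_i=1\},\\
Q_{g,h}&=\{i\mid g_i=1,\ h_i\ne1\},& U_{g,h}&=\{i\mid g_i,\ h_i,\ g_ih_i\ne1\}.
\end{align*}
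We drop the subscripts when they are clear. For $g,h,k\in G$ put
\[
E=\{i\in R_{g,h}\mid k_i\ne1\},\qquad E'=\{i\in R_{h,k}\mid g_i\ne1\}.
\]
Finally, put $H_{g,h}=H_{\{g,h\}}(f^{gh})$. This is a determinant with rows and columns indexed by $R_{g,h}$.

\begin{proposition}\label{equations}
A product on $\A(f,G)$ satisfies {\rm(i)--(v)} if and only if it satisfies {\rm(iv)(a)} and has the form
\begin{equation}\label{product}
[\phi]v_g\circ[\psi]v_h=[\phi\,\psi\,e_{g,h}H_{g,h}]\,v_{gh},
\end{equation}
where the classes $e_{g,h}\in\Jac(f^{g,h})$ obey the following equations, with $B=\Hess(f)$:
\begin{align}
&e_{g,\id}=e_{\id,g}=1,\qquad e_{g,g^{-1}}=(-1)^{\frac12d_g(d_g-1)}\,\epi[-\tfrac12\age(g)],\tag{E1}\\
&e_{g,h}=0\quad\text{if $|U_{g,h}|$ is odd},\tag{E2}\\
&e_{g,h}=(-1)^{d_gd_h}\Big(\prod_{i\notin I(h)}g_i^{-1}\Big)e_{h,g},\tag{E3}\\
&e_{g,h}\,e_{gh,k}\det B_E=e_{h,k}\,e_{g,hk}\det B_{E'}\quad\text{in }\Jac(f^{g,h,k}).\tag{E4}
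\end{align}
The product determines the $e_{g,h}$. For any product of the form \eqref{product}, {\rm(E3)} is equivalent to {\rm(iv)(b)}, and {\rm(E4)} is equivalent to associativity.
\end{proposition}

\begin{proof}
By (iv)(b), $\Jac(f)$ is central. So $v_g\circ v_h$ is annihilated by $x_i$ for all $i\notin I(g,h)$, and Lemma~\ref{gysin} gives \eqref{product} with a unique $e_{g,h}$. Conversely, any classes $e_{g,h}$ define a $\Jac(f)$-bilinear product by \eqref{product}. Consider such a product.

The first half of (E1) says that $v_\id$ is the unit. Since $d_g+d_h-d_{gh}=2|R|+|U|$, (E2) says that the product respects parity. We have $g^*v_h=\prod_{i\notin I(h)}g_i^{-1}\cdot v_h$ and $H_{g,h}=H_{h,g}$, and $g$ acts trivially on $\Jac(f^{g,h})$. So (E3) is (iv)(b).

To compute $(v_g\circ v_h)\circ v_k$ we must restrict $H_{g,h}$ to $\Fix(gh,k)$. Put $L=\{g,h,k\}$. By \eqref{inv} for $k$, the matrix defining $H_{g,h}$ becomes block diagonal there, with blocks indexed by $R_{g,h}\setminus E$ and by $E$. The first block has determinant $H_L(f^{gh,k})$. The second restricts to $B_E$ on $\Fix(L)$. Applying the residue formula of Lemma~\ref{gysin} twice gives $H_L(f^{gh,k})H_{gh,k}=H_L(f^{ghk})$ in $\Jac(f^{ghk})$. Hence
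\[
(v_g\circ v_h)\circ v_k=[e_{g,h}\,e_{gh,k}\det(B_E)\,H_L(f^{ghk})]\,v_{ghk}.
\]
In the same way, $v_g\circ(v_h\circ v_k)$ is given by this formula with $e_{h,k}\,e_{g,hk}\det(B_{E'})$ as the first three factors. By Lemma~\ref{gysin}, associativity is (E4).

Write $\eta$ for $J_{f,G}$, regarded as a form on $\A(f,G)$. Axiom (v) with $\omega=\zeta$ says that $\eta(X,Z)=\eta(v_\id,X\circ Z)$ for all $X,Z$. Conversely, this identity implies (v) by associativity and (iv)(b). By \eqref{J}, \eqref{ident} and Lemma~\ref{gysin}, the identity means that
\[
(-1)^{\frac12d_g(d_g+1)+d_g}\,\epi[-\tfrac12\age(g)]\,\Res_{f^g}(\phi)=\Res_{f^g}(\phi\,e_{g,g^{-1}})
\]
for all $g$ and $\phi$. This is the second half of (E1).
\end{proof}

\begin{lemma}\label{change}
Let $\varphi:(f',G)\to(f,G)$ be an isomorphism that commutes with each element of $G$. Take products of the form \eqref{product} on $\A(f,G)$ and $\A(f',G)$, with classes $e_{g,h}$ and $e'_{g,h}$. Then $\det(d\varphi)_{U_{g,h}}$ is a non-zero constant on $\Fix(g,h)$, and $\varphi^*$ is multiplicative if and only if
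\[
e'_{g,h}=\det(d\varphi)_{U_{g,h}}\cdot(e_{g,h}\circ\varphi)\qquad\text{for all }g,h\in G.
\]
\end{lemma}

\begin{proof}
Along $\Fix(g,h)$ the matrix $d\varphi$ commutes with $g$ and $h$. So it is block diagonal for the sets $I=I(g,h),P,Q,R,U$. The determinants $\delta_I,\delta_P,\delta_Q,\delta_R,\delta_U$ of the blocks are polynomials whose product is a non-zero constant, so each is constant. By \eqref{pull}, $\varphi^*$ divides $v_g$, $v_h$ and $v_{gh}$ by $\delta_P\delta_R\delta_U$, $\delta_Q\delta_R\delta_U$ and $\delta_P\delta_Q\delta_U$ respectively. By Proposition~\ref{res}(3),
\[
\Res_{(f')^{gh}}\big((\phi H_{g,h})\circ\varphi\big)=(\delta_I\delta_R)^{-2}\Res_{f^{g,h}}(\phi)=\delta_R^{-2}\Res_{(f')^{g,h}}(\phi\circ\varphi).
\]
So the class $H_{g,h}$ formed with $f'$ is $\delta_R^2[H_{g,h}\circ\varphi]$. Substituting in \eqref{product} gives the claim.
\end{proof}

\subsection{The conjecture and coherent systems}

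\begin{conjecture}[{\cite[Section 3.4]{BTW}}]\label{conj}
For every pair $(f,G)$:
\begin{enumerate}
\item[(a)] there is a $G$-twisted Jacobian algebra of $f$;
\item[(b)] any two of them have isomorphic $G$-invariant subalgebras.
\end{enumerate}
\end{conjecture}

The invariant subalgebra is called the \emph{orbifold Jacobian algebra}. Axioms (i)--(vi) concern one polynomial at a time. We add three conditions relating different polynomials.

\begin{definition}\label{coherent}
A \emph{coherent system} assigns a product on $\A(f,G)$ to every pair $(f,G)$, in any number of variables, so that (i)--(vi) and the following hold.
\begin{enumerate}
\item[(vii)] For every isomorphism $\varphi$ of pairs, $\varphi^*$ is multiplicative.
\item[(viii)] Let $f'\oplus f''$ be a sum in disjoint sets of variables. The map
\[
\A(f',G')\otimes\A(f'',G'')\longrightarrow\A(f'\oplus f'',G'\times G''),
\]
given by $[\phi]v_{g'}\otimes[\psi]v_{g''}\mapsto[\phi\psi]v_{(g',g'')}$, is multiplicative for the $\ZZ/2\ZZ$-graded tensor product.
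\item[(ix)] Let $f_0,f_1$ be $G$-invariant, and let $S\subseteq\CC$ be the complement of a finite set. If $F_s=f_0+sf_1$ is admissible for all $s\in S$, then there are regular functions $\sigma_{g,h}$ on $\CC^N\times S$ with $v_g\circ v_h=[\sigma_{g,h}(\bx,s)]v_{gh}$ in $\A(F_s,G)$ for all $s\in S$.
\end{enumerate}
In two variables, let $v_a$ be the generator attached to $\diag(\epi[a],\epi[-a])$, for $a\in\QQ/\ZZ$. A coherent system is \emph{normalized} if, for $f=x_1x_2$,
\begin{equation}\label{normal}
v_a\circ v_b=v_{a+b}\qquad(a,b>0,\ a+b<1).
\end{equation}
\end{definition}

Condition (vii) extends (iv)(a) from automorphisms to isomorphisms. Condition (viii) is the K\"unneth property, which is known for invertible polynomials \cite{BT1} and for Hochschild cohomology \cite{Sh}. We shall see that \eqref{normal} holds up to sign in every coherent system.

\section{Orbifold Jacobian algebras for admissible polynomials}

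\subsection{The main theorem}
A \emph{sign function} is a map $\beta:\QQ/\ZZ\to\{\pm1\}$ with $\beta(0)=1$ and $\beta(-a)=\beta(a)$. We put $\beta(a,b)=\beta(a)\beta(b)\beta(a+b)$.

\begin{theorem}\label{main}
There is exactly one normalized coherent system. In particular, every pair $(f,G)$ has a $G$-twisted Jacobian algebra, and Conjecture~{\rm\ref{conj}(a)} is true.

More precisely, coherent systems correspond bijectively to sign functions $\beta$. The system of $\beta$ is given by \eqref{product} with
\begin{equation}\label{formula}
e_{g,h}=[m_{g,h}(\Hess(f))],
\end{equation}
where $m_{g,h}$ is defined in \eqref{m} below. The normalized system is that of $\beta=1$.
\end{theorem}

We define $m_{g,h}$ next. Then we show that a coherent system is determined by its algebras for $x_1x_2$, and last that \eqref{formula} defines a coherent system.

\subsection{Notations}
Fix a sign function $\beta$ and diagonal matrices $g,h$ of finite order. Divide $U=U_{g,h}$ into
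\[
U^-=\{i\in U\mid a_i(g)+a_i(h)<1\},\qquad U^+=\{i\in U\mid a_i(g)+a_i(h)>1\}.
\]
To record signs we use anticommuting variables $\theta_1,\dots,\theta_N$. Let $\theta_g$ be the product of the $\theta_i$, $i\notin I(g)$, in increasing order.

\begin{definition}
Let $B$ be a symmetric $N\times N$ matrix. If $|U^-|\ne|U^+|$, put $m_{g,h}(B)=0$. Otherwise choose orderings $U^-=(i_1,\dots,i_r)$ and $U^+=(j_1,\dots,j_r)$, and put $\theta_U=\theta_{i_1}\theta_{j_1}\cdots\theta_{i_r}\theta_{j_r}$. Choose orderings of $P,Q,R$, let $\theta_P,\theta_Q,\theta_R$ be the corresponding products, and let $\theta_R^{\rm op}$ be the product over $R$ in the opposite order. Define three signs by
\begin{equation}\label{signs}
\theta_P\theta_U\theta_R=\varepsilon_1\theta_g,\qquad
\theta_R^{\rm op}\theta_U\theta_Q=\varepsilon_2\theta_h,\qquad
\theta_P\theta_U\theta_Q=\varepsilon_3\theta_{gh},
\end{equation}
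and put
\begin{equation}\label{m}
m_{g,h}(B)=\varepsilon_1\varepsilon_2\varepsilon_3\prod_{i\in R}\epi[-\tfrac12a_i(g)]\prod_{i\in U^-}\beta(a_i(g),a_i(h))\cdot\det(B_{i_\mu j_\nu})_{\mu,\nu}.
\end{equation}
\end{definition}

This does not depend on the orderings. A transposition in $P$, $Q$ or $R$ changes two of the three signs. A transposition in $U^-$ or $U^+$ changes all three, and also the sign of the determinant.

\begin{lemma}\label{rules}
The polynomials $m_{g,h}$ have the following properties.
\begin{enumerate}
\item Suppose that a renumbering of the indices takes $g,h,B$ to $g',h',B'$, and takes $\theta_k$ to $\epsilon_k\theta_{k'}$ for $k=g,h,gh$. Then $m_{g',h'}(B')=\epsilon_g\epsilon_h\epsilon_{gh}\,m_{g,h}(B)$.
\item If $g=(g',g'')$, $h=(h',h'')$ and $B=B'\oplus B''$, then
\[
m_{g,h}(B)=(-1)^{d_{g''}d_{h'}}\,m_{g',h'}(B')\,m_{g'',h''}(B'').
\]
\item If $D$ commutes with $g$ and $h$, then $m_{g,h}(D^TBD)=\det(D_U)\,m_{g,h}(B)$.
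\end{enumerate}
\end{lemma}

\begin{proof}
For (1), carry the orderings along. For (3), note that $D_{U^-}$ and $D_{U^+}$ are blocks of the block diagonal matrix $D$.

In (2), suppose first that $|U^-|\ne|U^+|$ for one of the factors. Then both sides vanish, because a square block diagonal matrix with non-square blocks is singular. Otherwise, list the primed indices first in every ordering. The elements $\theta_{U'}$ and $\theta_{U''}$ are even. Moving the primed variables to the left in the three products \eqref{signs} gives signs with exponents $|P''||R'|$, $|R''|(|R'|+|Q'|)$ and $|P''||Q'|$. Their sum is $(|P''|+|R''|)(|Q'|+|R'|)$, which has the parity of $d_{g''}d_{h'}$.
\end{proof}

For a triple $g,h,k$, let $n_i$ be the number of entries different from $1$ in the list $g_i,h_i,k_i,g_ih_ik_i$. The following observation is read off from the definitions:
\begin{equation}\label{count}
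\begin{array}{ll}
n_i\le2:& i\text{ lies in none of }U_{g,h},\ U_{gh,k},\ E;\\
n_i=3:& i\text{ lies in exactly one of }U_{g,h},\ U_{gh,k},\text{ and not in }E;\\
n_i=4:& i\text{ lies in }U_{g,h}\text{ and }U_{gh,k}\text{ only, or in }E\text{ only}.
\end{array}
\end{equation}
The same holds for the three sets $U_{h,k}$, $U_{g,hk}$, $E'$.

\subsection{Uniqueness}
Fix a coherent system. By (vi), its class $e_{g,h}$ depends only on $f$, $g$ and $h$. We denote it by $e_{g,h}(f)$. It has a well-defined value at each critical point of $f^{g,h}$.

\begin{lemma}\label{pencil}
Let $F_s$, $s\in S$, be a pencil as in {\rm(ix)}, and let $\cO$ be the ring of regular functions on $S$.
\begin{enumerate}
\item If an element of $\cO[\bx]$ vanishes in $\Jac(F_s)$ for infinitely many $s\in S$, then it does so for all $s\in S$.
\item For $g,h\in G$ there is $\widetilde e\in\cO[\bx]$ with $e_{g,h}(F_s)=[\widetilde e(\bx,s)]$ for all $s\in S$.
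\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cJ=\cO[\bx]/(\partial_1F,\dots,\partial_NF)$. For $s_0\in S$, the $N+1$ functions $\partial_1F,\dots,\partial_NF,s-s_0$ have finitely many common zeros on $\CC^N\times S$. They form a regular sequence at each of them. So $s-s_0$ is not a zero divisor in $\cJ$, and $\cJ$ is torsion free over the principal ideal domain $\cO$.

Let $\cC$ be any quotient ring of $\cJ$ that is torsion free over $\cO$. Its fibres are finite, so there is a non-zero $u\in\cO$ such that $\cC[1/u]$ is a finitely generated, hence free, $\cO[1/u]$-module. Moreover $\cC\subseteq\cC[1/u]$. Therefore an element of $\cC$ that vanishes in infinitely many fibres is zero. The case $\cC=\cJ$ gives (1).

For (2), form $\cJ$ with the pencil $F^{gh}$. Let $H\in\cJ$ be the determinant $H_{g,h}$ formed with $F$. Cramer's rule gives $x_iH=0$ in $\cJ$ for $i\in R$. We claim that $\cC=\cJ/(H)$ is torsion free. Suppose that $(s-s_0)a=Hb$ in $\cJ$. Lemma~\ref{gysin} at $s=s_0$ shows that $b=(s-s_0)b'+\sum_{i\in R}x_ib_i$ for some $b',b_i\in\cJ$. Thus $(s-s_0)(a-Hb')=0$ and $a=Hb'$, as claimed.

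The function $\sigma_{g,h}$ of (ix) vanishes in every fibre of $\cC$, by \eqref{product}. So $\sigma_{g,h}=\widetilde eH$ in $\cJ$ for some $\widetilde e$. Lemma~\ref{gysin} now gives (2).
\end{proof}

For a set $T$ of indices, put $x_T=\prod_{i\in T}x_i$, and let $f_T$ be the coefficient of $x_T$ in $f$. Put $\Phi_\ell=x_1^\ell+\dots+x_N^\ell$. Call a partition of the set $U_{g,h}$ \emph{allowed} if $x_T$ is invariant under $g$ and $h$ for each of its blocks $T$. Such blocks have at least two elements. The empty set has one partition, with no blocks.

\begin{proposition}\label{taylor}
Let $g,h$ be diagonal matrices of finite order. There are unique constants $c_\Pi$, indexed by the allowed partitions of $U_{g,h}$, such that
\begin{equation}\label{expansion}
e_{g,h}(f)(0)=\sum_\Pi c_\Pi\prod_{T\in\Pi}f_T
\end{equation}
for every admissible $f$ that is invariant under $g,h$ and has a critical point at $0$.
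\end{proposition}

\begin{proof}
By (vii), the constant term of $f$ plays no role. Let $\ell>N$ be a multiple of the orders of $g$ and $h$. Let $\cP_\ell$ be the span of the invariant monomials of degrees $2,\dots,\ell$. Since $\Phi_\ell\in\cP_\ell$, the admissible polynomials contain a non-empty Zariski open subset of $\cP_\ell$. For $\phi\in\cP_\ell$ and $s\in\CC^*$ the polynomial $\phi+s\Phi_{2\ell}$ is admissible, and we put
\[
W(\phi,s)=e_{g,h}(\phi+s\Phi_{2\ell})(0).
\]
By Lemma~\ref{pencil}(2), $W$ is holomorphic in $s$ and in each coefficient of $\phi$ separately. By Hartogs' theorem it is holomorphic on $\cP_\ell\times\CC^*$. So the constant term $W_0(\phi)$ of its Laurent series in $s$ is an entire function on $\cP_\ell$. If $\phi$ is admissible, the lemma applies with $S=\CC$ and gives $W_0(\phi)=e_{g,h}(\phi)(0)$.

Apply (vii) and Lemma~\ref{change} to $t=\diag(t_1,\dots,t_N)$. We get
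\[
W_0(\phi\circ t)=\Big(\prod_{i\in U}t_i\Big)W_0(\phi),
\]
first for admissible $\phi$ and then, by density, for all $\phi$. Therefore a product of coefficients of $\phi$ can occur in the power series of $W_0$ only if the product of the corresponding monomials is $x_U$. This is \eqref{expansion} on $\cP_\ell$. The products $\prod_Tf_T$ are linearly independent on a dense subset of $\cP_\ell$. So the $c_\Pi$ are unique and do not change when $\ell$ grows.
\end{proof}

\begin{proposition}\label{quadratic}
If $\Pi$ has a block with more than two elements, then $c_\Pi=0$. The other constants $c_\Pi$ are determined by the algebras of $x_1x_2$.
\end{proposition}

\begin{proof}
Take $\ell$ as above and $f_\Pi=\sum_{T\in\Pi}x_T+\Phi_\ell$. Then $c_\Pi=e_{g,h}(f_\Pi)(0)$ by \eqref{expansion}. After a renumbering, $f_\Pi$ is the sum, in disjoint variables, of the polynomials $x_T+\sum_{i\in T}x_i^\ell$ for $T\in\Pi$ and $x_i^\ell$ for $i\notin U$. Each summand is invariant under the restrictions of $g$ and $h$ to its variables. The determinant \eqref{defH} is multiplicative in such sums. So (vi)--(viii) give
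\begin{equation}\label{factor}
c_\Pi=\kappa\prod_{T\in\Pi}c_T,\qquad c_T=e_{g|_T,h|_T}\Big(x_T+\sum_{i\in T}x_i^\ell\Big)(0).
\end{equation}
Here $\kappa$ is a product of signs and of one-variable constants given by (E1). It does not depend on the system.

If $|T|=2$, then $c_T$ is the class of $(g|_T,h|_T)$ for the polynomial $x_T$, by \eqref{expansion}. This proves the second assertion. If $|T|=3$, then $c_T=0$ by (E2). So $c_\Pi=0$ whenever $\Pi$ has a block of three elements, and this holds for all $g,h$ in any number of variables.

It remains to show that $c_T=0$ when $|T|=n\ge4$. We may suppose that $N=n$ and $T=U=\{1,\dots,n\}$. Put $f=x_1\cdots x_n+\Phi_\ell$. Add two variables $y,z$, and extend $g,h$ to $\widetilde g,\widetilde h$ so that $y$ transforms like $x_3\cdots x_n$ and $z$ like $x_1x_2$. Then $yz$ is invariant. The automorphism
\[
\varphi(\bx,y,z)=(\bx,\ y-x_3\cdots x_n,\ z+x_1x_2)
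\]
commutes with $\widetilde g$ and $\widetilde h$, and
\begin{equation}\label{break}
\widetilde f:=(f+yz)\circ\varphi=yz+x_1x_2y-x_3\cdots x_nz+\Phi_\ell.
\end{equation}
In the algebras of $yz$ every generator is invertible, by (E1), so all their classes are non-zero constants. Hence, by (vii) and (viii), $e_{\widetilde g,\widetilde h}(\widetilde f)(0)$ is a non-zero multiple of $c_T$.

Now evaluate it by \eqref{expansion}. The index $1$ lies in $U_{\widetilde g,\widetilde h}$, and the only square-free monomial of \eqref{break} that contains $x_1$ is $x_1x_2y$. So every partition that could contribute has a block of three elements. Its constant is zero, and therefore $c_T=0$.
\end{proof}

\begin{corollary}\label{unique}
Two coherent systems that agree for $x_1x_2$ are equal.
\end{corollary}

\begin{proof}
Let $e_{g,h}(f)$ and $e'_{g,h}(f)$ be their classes. Translations by points of $\Fix(g,h)$ commute with $g$ and $h$. So by (vii) and Propositions~\ref{taylor} and~\ref{quadratic}, the two classes have the same value at every critical point of $f^{g,h}$. They are therefore equal if all these critical points are non-degenerate.

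For general $f$, take $\ell>\deg f$ as above, and put
\[
f_1=\Phi_\ell-\ell\sum_{i\in I(g,h)}x_i,\qquad F_s=f+sf_1.
\]
Then $F_s$ is admissible for all $s\in\CC$. The polynomial $f_1^{g,h}$ has $(\ell-1)^{|I(g,h)|}$ non-degenerate critical points. For large $|s|$ they persist for $f_1^{g,h}+s^{-1}f^{g,h}$, and by B\'ezout's theorem there are no others. Thus $e_{g,h}(F_s)=e'_{g,h}(F_s)$ for large $|s|$. By Lemma~\ref{pencil}(2), and by Lemma~\ref{pencil}(1) for the pencil $F_s^{g,h}$, the equality holds at $s=0$.
\end{proof}

\subsection{Existence}
Fix a sign function $\beta$. The equations (E3) and (E4) will follow from identities of linear algebra.

\begin{lemma}\label{linear}
Let $B$ be a complex symmetric matrix, invariant as a bilinear form under the diagonal matrices of finite order occurring in {\rm(E3)}, respectively {\rm(E4)}. Then the numbers $e_{g,h}=m_{g,h}(B)$ satisfy that equation.
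\end{lemma}

\begin{proof}
We first check that both equations are preserved by three operations.

\emph{Renumbering.} By Lemma~\ref{rules}(1), the two sides change by the same sign.

\emph{Replacing $B$ by $D^TBD$}, where $D$ is invertible and commutes with the given matrices. Both sides of (E3) are multiplied by $\det D_U$. For (E4), split $D$ into blocks along the common eigenspaces of $g,h,k$. The number $n_i$ is constant on each block. By Lemma~\ref{rules}(3) and \eqref{count}, a block contributes its determinant to the power $\max(n_i-2,0)$ on either side.

\emph{Direct sums.} For (E3) this follows from Lemma~\ref{rules}(2) and $d_gd_h=(d_{g'}+d_{g''})(d_{h'}+d_{h''})$. Each side of (E4) is the product of the corresponding sides for the two summands, times a sign. The exponents of the signs are $d_{g''}d_{h'}+d_{g''h''}d_{k'}$ and $d_{h''}d_{k'}+d_{g''}d_{h'k'}$. If the products are non-zero, all the sets $U$ involved have even size. Then $d_{g''h''}\equiv d_{g''}+d_{h''}$ and $d_{h'k'}\equiv d_{h'}+d_{k'}$ modulo $2$, so the signs agree.

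An invariant form pairs the eigenspace of a character $\chi$ only with that of $\chi^{-1}$. Diagonalize the form where $\chi=\chi^{-1}$, and bring the pairing to its rank normal form elsewhere. The first two operations thus turn $B$ into a direct sum of $1\times1$ matrices and copies of $\Hess(x_1x_2)$. It suffices to treat these two cases.

Let $N=1$. Equation (E3) is trivial unless $h=g^{-1}\ne1$. In that case it reads
\[
\epi[-\tfrac12a]=-\epi[-a]\,\epi[-\tfrac12(1-a)],\qquad a=a_1(g),
\]
which is true. Equation (E4) is trivial if one of $g,h,k$ is $1$. Suppose that none is. If $B=0$, each side contains a factor with $|U|=1$ or the factor $B$, and so it vanishes. If $B\ne0$, then $g=h=k=-1$ and both sides equal $\epi[-\frac14]B$.

Let $B=\Hess(x_1x_2)$. Formulas \eqref{product} and \eqref{m} give, for $0\le a,b<1$,
\begin{equation}\label{node}
v_a\circ v_b=\begin{cases}\ \ \beta(a,b)\,v_{a+b}&\text{if }a+b<1,\\ -\beta(a,b)\,v_{a+b}&\text{if }a+b\ge1.\end{cases}
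\end{equation}
Indeed, for $a,b>0$ we have $\theta_U=\theta_1\theta_2$ if $a+b<1$, and $\theta_U=\theta_2\theta_1$ if $a+b>1$. If $a+b=1$, then $m_{g,h}=1$ and $H_{g,h}=-1$. By \eqref{node}, the elements $\beta(a)\epi[-\frac12a]v_a$ multiply as in the group algebra of $\QQ/\ZZ$. So the product is commutative and associative, and Proposition~\ref{equations} gives (E3) and (E4).
\end{proof}

\begin{proposition}\label{exist}
Formulas \eqref{product} and \eqref{formula} define a coherent system.
\end{proposition}

\begin{proof}
Equations (E1) and (E2) are immediate from \eqref{m}. By \eqref{inv} and Lemma~\ref{linear}, (E3) and (E4) hold at every point of $\Fix(g,h)$ and $\Fix(g,h,k)$ respectively. So they are identities of polynomials there. The formulas do not involve $G$, which gives (vi). Lemma~\ref{rules}(2) and the multiplicativity of \eqref{defH} give (viii). Both \eqref{defH} and \eqref{m} are polynomial in $\bx$ and in the coefficients of $f$, which gives (ix).

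It remains to prove (vii), which contains (iv)(a). Let $\varphi:(f',G')\to(f,G)$ be an isomorphism. Differentiating $\varphi g'=g\varphi$ at $0$ gives $d\varphi_0\,g'=g\,d\varphi_0$. So the two diagonal representations $g\mapsto g$ and $g\mapsto g'$ of $G$ are isomorphic, and have the same characters up to order. Hence $\varphi$ is the composite of a permutation of the coordinates and an automorphism commuting with the group. We treat these separately.

By \eqref{omega} and \eqref{pull}, a permutation acts on the $v_g$ with the same signs as on the $\theta_g$. It only renames the variables in $H_{g,h}$. So Lemma~\ref{rules}(1) settles this case.

Suppose that $\varphi=(\varphi_1,\dots,\varphi_N)$ commutes with $G$. By the chain rule,
\[
\Hess(f\circ\varphi)=(d\varphi)^T(\Hess(f)\circ\varphi)\,d\varphi+\sum_i(\partial_if\circ\varphi)\,\Hess(\varphi_i).
\]
The last sum vanishes in $\Jac(f\circ\varphi)$. Along $\Fix(g,h)$ the matrix $d\varphi$ commutes with $g$ and $h$. So Lemma~\ref{rules}(3) gives exactly the condition of Lemma~\ref{change}.
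\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{exist} and Corollary~\ref{unique}, we have to show that in any coherent system the algebras of $x_1x_2$ are given by \eqref{node} for exactly one $\beta$.

All $v_a$ are invertible. So the structure constants differ from those of \eqref{node} with $\beta=1$ by a $2$-cocycle $r(a,b)$ on $\QQ/\ZZ$ with values in $\CC^*$. It is symmetric by (E3), so it defines an abelian extension of $\QQ/\ZZ$ by $\CC^*$. This extension splits, because $\CC^*$ is divisible. Thus $r(a,b)=\gamma(a)\gamma(b)/\gamma(a+b)$ for some function $\gamma$.

By (E1), $\gamma(0)=1$ and $\gamma(a)\gamma(-a)=1$. Hence $r(-a,-b)=r(a,b)^{-1}$. The exchange of $x_1$ and $x_2$ sends $v_a$ to $-v_{-a}$ for $a\ne0$ and preserves both products. Hence $r(-a,-b)=r(a,b)$. It follows that $r^2=1$, so $\gamma^2$ is a character. It is trivial at $\frac12$, so $\gamma(a)^2=\chi(2a)$ for a character $\chi$. Then $\beta=\gamma/\chi$ is a sign function with $r(a,b)=\beta(a,b)$. It is unique, since $\QQ/\ZZ$ has no character of order two.

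Finally, \eqref{normal} says that $r(a,b)=1$ when $a,b>0$ and $a+b<1$. By (E1) and $r(-a,-b)=r(a,b)$, this is equivalent to $r=1$, that is, to $\beta=1$.
\end{proof}

\section{Orbifold Jacobian algebras under the original axioms}

We return to axioms (i)--(vi) and decide Conjecture~\ref{conj}(b). Two products \emph{differ by a rescaling} if a map $[\phi]v_g\mapsto u_g[\phi]v_g$ with $u_g\in\CC^*$ takes one to the other. Such a map commutes with $G$, so the invariant subalgebras are then isomorphic.

\subsection{At most two variables}

\begin{definition}
A pair $(f,G)$ is \emph{exceptional} if $N=2$, $|G|\ge3$, $\det\Hess(f)(0)=0$, and $d\varphi_0$ is a diagonal matrix of determinant $1$ for every $\varphi\in\Aut(f,G)$.
\end{definition}

\begin{theorem}\label{plane}
Let $N\le2$. If $(f,G)$ is not exceptional, any two $G$-twisted Jacobian algebras of $f$ differ by a rescaling. If it is exceptional, there are two of them whose $G$-invariant subalgebras are not isomorphic.
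\end{theorem}

\begin{proof}
Call $(g,h)$ \emph{proper} if $g$, $h$ and $gh$ all differ from $\id$. The other classes $e_{g,h}$ are fixed by (E1). If a proper $(g,h)$ moves only one coordinate, then $e_{g,h}=0$ by (E2). So for the first assertion we may suppose that $N=2$ and $\Fix(G)=\{0\}$. Then $0$ is a critical point, and the only unknowns are the numbers $e_{g,h}\in\CC$ for proper $(g,h)$ with $\Fix(g,h)=\{0\}$.

\smallskip\noindent{\bf 1.} Suppose that $\det\Hess(f)(0)\ne0$. By \eqref{inv}, all $H_{g,h}(0)$ are non-zero. So by (E1), the quotient of the algebra by $(x_1,x_2)$ is a twisted group algebra of $G$, with cocycle $e_{g,h}(0)H_{g,h}(0)$. For two products, the ratio of the cocycles is symmetric by (E3). It is therefore a coboundary, and the corresponding rescaling identifies all the classes.

\smallskip\noindent{\bf 2.} Suppose that $\det\Hess(f)(0)=0$, and that $e_{g,h}\ne0$ for some $(g,h)$ with $U=\{1,2\}$. We show that $(f,G)$ is exceptional. By Lemma~\ref{change}, every $\varphi\in\Aut(f,G)$ commuting with $G$ has Jacobian determinant $1$. In particular $G\subset\SL(2,\CC)$, so the algebra is commutative by (E3). Also $|G|\ge3$, since $(g,h)$ is proper.

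Each $\varphi\in\Aut(f,G)$ fixes $0$, and acts on $G$ by conjugation as $d\varphi_0$ does. So $d\varphi_0$ is diagonal or antidiagonal. In the first case $\varphi$ commutes with $G$, and the determinant is $1$. In the second case it inverts $G$, so $e_{g^{-1},h^{-1}}\ne0$. Put $H=[H_G(f)]\ne0$. Then $v_k\circ v_{k^{-1}}=H$ for all $k\ne\id$, and $H^2=H(0)H=0$. The element $(v_g\circ v_h)\circ(v_{g^{-1}}\circ v_{h^{-1}})$ is a non-zero multiple of $H$, and it also equals $H^2$. So the second case cannot occur.

\smallskip\noindent{\bf 3.} Suppose that $\det\Hess(f)(0)=0$ and that the pair is not exceptional. By step 2 and (E2), only the proper $(g,h)$ with $U=\emptyset$ remain. Up to order, these are $(r_1,r_2)$ and $(r_1r_2,r_i^{-1})$, where $r_i\in G$ is non-trivial and moves only $x_i$. Equation (E4) for $(r_1,r_2,r_2^{-1})$ reads
\[
e_{r_1,r_2}\,e_{r_1r_2,r_2^{-1}}=e_{r_2,r_2^{-1}}\ne0.
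\]
So we may rescale $v_{r_1r_2}$ to be $v_{r_1}\circ v_{r_2}$. After this, the products for the remaining proper pairs and for $(r_1r_2,(r_1r_2)^{-1})$ follow from associativity, from $v_{r_1}\circ v_{r_2}=-v_{r_2}\circ v_{r_1}$ and from (E1) for $r_1$ and $r_2$. The multiplication table no longer depends on the product. This proves the first assertion.

\smallskip\noindent{\bf 4.} Let the pair be exceptional. Then $G_f\subset\SL(2,\CC)$. So each finite group $G'$ with $G\subseteq G'\subseteq G_f$ is cyclic, and $\Aut(f,G')\subseteq\Aut(f,G)$. Let $H$ be as in step 2. For $c\in\{0,1\}$, define a commutative $\Jac(f)$-bilinear product on $\A(f,G')$, with unit $v_\id$, by
\[
v_a\circ v_b=\begin{cases}c\,v_{a+b}&\text{if }a+b<1,\\ H&\text{if }a+b=1,\\ 0&\text{if }a+b>1,\end{cases}\qquad 0<a,b<1.
\]
Equations (E1)--(E3) hold. Since $H(0)=0$, both bracketings of $v_a\circ v_b\circ v_{b'}$ give $c^2v_{a+b+b'}$, $cH$ or $0$, according as $a+b+b'$ is less than, equal to or greater than $1$. So the product is associative. The elements of $\Aut(f,G')$ commute with $G'$ and have Jacobian determinant $1$. Hence (iv)(a) holds by Lemma~\ref{change}. Axiom (vi) is clear.

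All $v_a$ are $G$-invariant. For both values of $c$, the nilradical of $\A(f,G)^G$ is $\mathfrak n=\mathfrak n_0\oplus\bigoplus_{a\ne0}\CC v_a$, where $\mathfrak n_0$ is the nilradical of $\Jac(f)^G$. For $c=0$ we have $\mathfrak n^2=\mathfrak n_0^2+\CC H$. For $c=1$, the ideal $\mathfrak n^2$ contains this space and also $v_{2/|G|}$. So $\dim\mathfrak n^2$ distinguishes the two algebras.
\end{proof}

\begin{proposition}\label{example}
A pair with weighted homogeneous $f$ is never exceptional. The pair $f=x^3+x^2y^2+y^9$, $G=\langle\diag(\epi[\frac13],\epi[\frac23])\rangle$ is exceptional.
\end{proposition}

\begin{proof}
Suppose that $(f,G)$ is exceptional and that $f$ has degree $1$ for weights $q_1,q_2>0$. Then $\diag(\epi[q_1],\epi[q_2])\in G_f$ has determinant $1$, so $q_1+q_2\ge1$. Hence $\det\Hess(f)$ has weighted degree $2-2q_1-2q_2\le0$. It is therefore constant, and so identically zero. But $0$ is an isolated critical point, so the gradient map is open near $0$. This is a contradiction.

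In the example the two partial derivatives are coprime and $\Hess(f)(0)=0$. Let $\varphi=(\varphi_1,\varphi_2)\in\Aut(f,G)$. It fixes $0$, and its linear part normalizes $G$ and preserves $x^3$. So $d\varphi_0=\diag(a,b)$ with $a^3=1$, and $\varphi$ commutes with $G$. Thus $\varphi_1(0,y)=cy^2+O(y^5)$ for some $c$. Give $x,y$ the weights $2,1$. The terms of lowest weight in $f\circ\varphi=f$ are
\[
(ax+cy^2)^2(ax+cy^2+b^2y^2)=x^2(x+y^2).
\]
Unique factorization gives $c=0$, and then $(ab)^2=1$. The coefficient of $y^9$ in $f(\varphi(0,y))$ now gives $b^9=1$. So $(ab)^9=1$ as well, and $ab=1$.
\end{proof}

\subsection{The Hesse cubic}
For $t^3\ne1$ the cubic
\[
f_t=\tfrac13(x^3+y^3+z^3)-txyz
\]
is admissible. Every smooth cubic form in three variables is linearly equivalent to some $f_t$ with $t\ne0$. This is the Hesse normal form, together with the equivalence of $f_0$ and $f_{-2}$.

\begin{theorem}\label{hesse}
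Let $N\ge3$, and fix $t\ne0$ with $t^3\ne1$. Put
\[
f=f_t(x,y,z)+x_4^2+\dots+x_N^2,\qquad G=\langle\diag(\epi[\tfrac13],\epi[\tfrac23],1,\dots,1)\rangle.
\]
\begin{enumerate}
\item For every smooth cubic form $C$ in three variables, there is a $G$-twisted Jacobian algebra of $f$ whose $G$-invariant subalgebra is isomorphic to $\Jac(C)$. These subalgebras fall into uncountably many isomorphism classes.
\item For the algebra of the normalized coherent system, the invariant subalgebra is isomorphic to $\Jac(\widehat f)$, where $\widehat f=\frac13(u^2w+uw^2+z^3)-tuwz$.
\end{enumerate}
\end{theorem}

The polynomial $\widehat f$ is the function induced by $f_t$ on the chart $x^3=u^2w$, $y^3=uw^2$, $xy=uw$ of the crepant resolution of $\CC^3/G$. So (2) is an analogue of the result of \cite[Section 5]{BTW} for ADE singularities. It is what the McKay correspondence for Landau--Ginzburg models leads one to expect (cf.\ \cite{Io}).

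\begin{proof}
Let $e_{g,h}$ be the classes \eqref{formula} for $\beta=1$. For $\lambda\in\CC^*$ and $g,h\in G_f$ put
\[
e^\lambda_{g,h}=\lambda^{|U_{g,h}|/2}\,e_{g,h},
\]
which is understood as $0$ if $|U_{g,h}|$ is odd. Here $G_f=\Gamma\times\{\pm1\}^{N-3}$, where $\Gamma$ consists of the diagonal matrices in $\SL(3,\CC)$ whose cube is the identity.

\smallskip\noindent{\bf 1.} We show that these classes define a twisted Jacobian algebra for every subgroup $G'$ of $G_f$. Equations (E1)--(E3) and axiom (vi) are clear. We saw in the proof of Proposition~\ref{exist} that an element of $\Aut(f,G')$ conjugates $G'$ as a permutation matrix does. So it preserves the numbers $|U_{g,h}|$, and (iv)(a) still holds.

Consider (E4). An index $i>3$ lies in no set $U$. If no index $i\le3$ has $n_i=4$, then by \eqref{count} both sides acquire the same power of $\lambda$. Suppose that some $i\le3$ has $n_i=4$. We claim that both sides vanish. By Lemma~\ref{rules}(2) we may take $N=3$. By \eqref{count}, each side is zero or a form of degree $\frac12\sum_i\max(n_i-2,0)\ge1$ in the entries of $\Hess(f_t)$, and these entries are linear forms. If $\Fix(g,h,k)=\{0\}$, the claim follows. Otherwise one coordinate is fixed, and the other two have mutually inverse characters. Both of these then have $n_i=4$, so the degree is $2$. The restriction of $f_t$ to the fixed axis is a cube, so forms of degree $2$ vanish in its Jacobian algebra. This proves the claim.

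\smallskip\noindent{\bf 2.} We compute the invariant subalgebra for $G$. The variables $x_i$, $i>3$, play no role. Let $g$ be the given generator of $G$, and put $p=v_g$ and $q=-v_{g^{-1}}$. We have $z^2=txy$ in $\Jac(f)$, and $\Jac(f^g)=\CC[z]/(z^2)$. The invariant subalgebra has the basis
\[
1,\ z,\ z^2,\ z^3,\ p,\ zp,\ q,\ zq.
\]
By \eqref{defH}, $H_{g,g^{-1}}=xy-t^2z^2$, which equals $t^{-1}(1-t^3)z^2$ in $\Jac(f)$. By \eqref{m}, $e_{g,g}=-tz$, $e_{g^{-1},g^{-1}}=tz$ and $e_{g,g^{-1}}=1$. Therefore
\[
p^2=\lambda tzq,\qquad q^2=\lambda tzp,\qquad tpq+(1-t^3)z^2=0.
\]
These are the Jacobian relations of the cubic
\[
C_\lambda=\tfrac13\big(\lambda(1-t^3)z^3-p^3-q^3\big)+\lambda tzpq.
\]
Rescaling the variables turns $C_\lambda$ into $f_\tau$, for any $\tau$ with
\[
\tau^3=\frac{\lambda^2t^3}{t^3-1}.
\]
If $\tau^3\ne1$, then $\Jac(C_\lambda)$ has dimension $8$, so its surjection onto the invariant subalgebra is an isomorphism. Every $\tau\ne0$ occurs for some $\lambda$. This proves the first assertion of (1).

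By the theorem of Mather and Yau \cite{MY}, an isolated hypersurface singularity $\{C=0\}$ of given dimension is determined by its local algebra modulo $C$ and the partial derivatives of $C$. For a cubic form this quotient is $\Jac(C)$. So $\Jac(C)$ determines the plane curve $\{C=0\}$, and hence its $j$-invariant. This completes (1).

\smallskip\noindent{\bf 3.} The normalized system has $\lambda=1$, and then $\tau^3\ne1$. We have $3\widehat f=z^3-uw(3tz-u-w)$. With $\rho=\epi[\frac13]$, substitute
\[
u=tz+\rho p+\rho^2q,\qquad w=tz+\rho^2p+\rho q.
\]
Then $uw(3tz-u-w)=t^3z^3+p^3+q^3-3tzpq$, so $\widehat f$ becomes $C_1$. This proves (2).
\end{proof}

Theorems~\ref{plane} and~\ref{hesse} and Proposition~\ref{example} give the exact range of the second part of the conjecture.

\begin{corollary}
Conjecture~{\rm\ref{conj}(b)} holds for all pairs in $N$ variables if and only if $N=1$. It holds for all pairs in $N$ variables with weighted homogeneous $f$ if and only if $N\le2$.
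\end{corollary}

\begin{remark}
The sign function in Theorem~\ref{main} cannot in general be removed by a rescaling. Take $(f_t,\Gamma)$ with $t\ne0$, and compare $\beta=1$ with a sign function having $\beta(\frac13)=-1$. Let $g,h,k$ be the three cyclic permutations of $\diag(\epi[\frac13],\epi[\frac23],1)$. Then $ghk=\id$ and $U_{g,h}=\emptyset$. A rescaling would satisfy $u_lu_{l^{-1}}=1$ and $u_l^2=-u_{l^{-1}}$ for $l=g,h,k$, and also $u_gu_h=u_{k^{-1}}$. So $u_g^3=u_h^3=u_k^3=-1$ and $u_gu_hu_k=1$, which is impossible.
\end{remark}

\end{document}
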